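\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that conjugate points count the unstable eigenvalues of Swift-Hohenberg pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Jaquette and Pieper showed that a pulse solution of the Swift-Hohenberg equation has as many unstable eigenvalues as conjugate points, provided that every conjugate point is simple. We give a short proof of their theorem. It also shows that the proviso can be dropped when conjugate points are counted with multiplicity. The conjugate points are the places where a $2\times 2$ Wronskian matrix is singular. We embed the direct sum of its kernels in the unstable eigenspace, and the unstable eigenspace in the direct sum of its cokernels. The theorem follows because the kernel and cokernel of a square matrix have the same dimension. The argument uses no Maslov index or crossing form, and varies neither the spectral parameter nor the domain of the operator.
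\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}

Whether a localized pattern can be seen in an experiment depends on its stability, and the first step in deciding this is to locate the spectrum of the linearization about it. The essential spectrum can be read off from the background state. The eigenvalues depend on the whole profile, so it is useful to be able to count the unstable ones without solving for them.

This paper concerns such a count for the Swift-Hohenberg equation \cite{SH77},
\begin{equation}\label{eq:SH}
u_t=-(1+\partial_x^2)^2u+f(u),\qquad f(u)=\nu u^2-u^3-\mu u,\qquad x\in\R,
\end{equation}
whose stationary pulses have been studied both numerically and analytically \cite{BK06,BKLSW09}. Beck, Jaquette and Pieper \cite[Theorem 1.5]{BJP24} proved that the unstable eigenvalues of a pulse are equal in number to its conjugate points, assuming that all conjugate points are simple. This result underlies their computer-assisted approach to stability \cite{BJP25}. Their proof computes a Maslov index around a rectangle in the plane of the spatial and spectral variables. It requires a theory of higher order crossing forms, the evaluation of a third order form, and a passage from half lines to the full line modeled on \cite{BCJ18}.

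Our strategy is to work only with the quadratic form of the linearization on the full line. Integration by parts gives one inequality between the two counts, and completing a square gives the other. We first fix the setting and then compare this approach with earlier ones.

\subsection{Mathematical Preliminaries}\label{Ss:prelim}

We adopt the standing assumptions of \cite{BJP24}.

\begin{hypothesis}\label{hyp:pulse}
The function $\varphi$ is a stationary solution of \eqref{eq:SH} that tends to $0$ as $x\to\pm\infty$, and $\mu=-f'(0)$ is positive.
\end{hypothesis}

The linearization about $\varphi$ is the operator
\begin{equation}\label{eq:L}
\cL=-\partial_x^4-2\partial_x^2-V(x),\qquad V:=1-f'\circ\varphi,
\end{equation}
on $L^2(\R)$ with domain $H^4(\R)$. All that we use about the pulse is that
\begin{equation}\label{eq:V}
V:\R\to\R\ \text{ is continuous and }\ \lim_{x\to\pm\infty}V(x)=1+\mu>1.
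\end{equation}
Since $\cL$ is self-adjoint and has real coefficients, we take all functions to be real valued. Let $\cU\subset H^4(\R)$ be the span of the eigenfunctions of $\cL$ with positive eigenvalue. Thus $\dim\cU$ is the number of unstable eigenvalues, counted with multiplicity.

In the coordinates $q[v]:=(v,\,v'',\,v'''+2v',\,v')^T$ of \cite{BJP24}, the differential equation
\begin{equation}\label{eq:ode}
v''''+2v''+Vv=0
\end{equation}
takes the form
\begin{equation}\label{eq:system}
q'=B(x)q,\qquad B(x)=\begin{pmatrix}0&0&0&1\\0&0&1&-2\\-V(x)&0&0&0\\0&1&0&0\end{pmatrix}.
\end{equation}
Let $\cE$ be the space of solutions $v\in C^4(\R)$ of \eqref{eq:ode} with $q[v](x)\to0$ as $x\to-\infty$. The unstable subspace of \eqref{eq:system} and the reference plane, called the sandwich plane, are
\[
\ell(x)=\mathbb E^u_-(x;0)=\{q[v](x):v\in\cE\},\qquad
\ell_*^{sand}=\{q\in\R^4:q_1=q_4=0\}.
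\]

\begin{definition}
For $s\in\R$ let $m(s)=\dim\big(\ell(s)\cap\ell_*^{sand}\big)$. If $m(s)>0$, then $s$ is a conjugate point of multiplicity $m(s)$. It is simple if $m(s)=1$. The set of conjugate points is denoted by $S$.
\end{definition}

Counts of eigenvalues by conjugate points descend from the theorems of Sturm and Morse. They were extended to higher order operators on bounded domains in \cite{Edw64,Sma65,Uhl73}, and there is an extensive oscillation theory on unbounded intervals \cite{RK05,GZ17}. The usual variational proof follows the eigenvalues of a family of problems on growing domains. One shows that they move continuously and strictly monotonically, and on the line one must also control the family at both ends. The other usual proof goes through the Maslov index. For fourth order problems, Howard \cite{How20} treats degenerate crossings by a semidefiniteness argument. Curran and Marangell \cite{CM24}, working with a different reference plane, use higher order crossing forms that allow partial degeneracy. The recent index theorems \cite{YX25,OZ26} for second order systems on the line also rest on the Maslov index.

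The proof given here involves no family of operators and no intersection theory. Its two tools are classical. The first is to cut off a solution at a conjugate point. This is familiar from Sturm theory \cite{Sim05} and from the broken Jacobi fields in the index theorem for geodesics; see for instance \cite{Amb61,Osb67}. The second is the identity of Jacobi and Picone, together with the condition that a test function lie in the range of a matrix of solutions; see \cite{Cop71,Kra95}. Our contribution is to combine these tools so that they give the exact count on the whole line directly, with no analysis of how the Wronskian vanishes.

For $s\in(-\infty,\infty]$ and $u,v\in H^2(-\infty,s)$, define the symmetric bilinear form
\begin{equation}\label{eq:Q}
Q_s(u,v)=\int_{-\infty}^s\big(u''v''-2u'v'+Vuv\big)\,dx .
\end{equation}
We write $Q=Q_\infty$ and $Q(u)=Q(u,u)$. The form $Q$ is continuous on $H^2(\R)$, and $Q(u)=-\langle\cL u,u\rangle_{L^2}$ for $u\in H^4(\R)$. Recall also that $H^{k+1}(\R)\subset C^k(\R)$. The next lemma lists the textbook facts that we need. None of them involves conjugate points.

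\begin{lemma}\label{lem:standard}
Assume \eqref{eq:V}.
\begin{enumerate}[a)]
\item The space $\cE$ is two-dimensional. If $v\in\cE$, then $v,v',v'',v'''$ decay exponentially as $x\to-\infty$.
\item The space $\cU$ is finite-dimensional, and $Q(u)<0$ for every nonzero $u\in\cU$.
\item If $u\in H^2(\R)$ is $L^2$-orthogonal to $\cU$ and $Q(u)=0$, then $u\in\ker\cL\subset H^4(\R)$.
\item If $\Sigma\subset\R$ is finite and $u\in H^2(\R)$ satisfies $u=u'=0$ on $\Sigma$, then $u$ is a limit in $H^2(\R)$ of functions in $C_c^\infty(\R\setminus\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The standard arguments are recalled in Appendix \ref{S:appendix}.
\end{proof}

\subsection{Statement of Main Results}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:pulse}, or more generally \eqref{eq:V}. Then there are finitely many conjugate points, and the number of unstable eigenvalues of $\cL$ is
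\begin{equation}\label{eq:main}
\dim\cU=\sum_{s\in\R}\dim\big(\ell(s)\cap\ell_*^{sand}\big).
\end{equation}
In particular, if every conjugate point is simple, then the number of unstable eigenvalues equals the number of conjugate points.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 1.5]{BJP24}, where simplicity is Hypothesis 3.17. The removal of that hypothesis is posed as a problem in \cite[\S5]{BJP24}. Formula \eqref{eq:main} removes it.
\end{remark}

\begin{remark}
For any $\lambda>-\mu$, the potential $V+\lambda$ satisfies \eqref{eq:V} with $\mu+\lambda$ in place of $\mu$. Applied to this potential, the theorem counts the eigenvalues of $\cL$ that exceed $\lambda$.
\end{remark}

In \S\ref{S:form} we describe conjugate points by a $2\times2$ matrix and derive two identities for the form $Q$. We use them to prove Theorem \ref{thm:main} in \S\ref{S:count}, and we mention some remaining questions in \S\ref{S:future}.

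\section{Conjugate Points and the Quadratic Form}\label{S:form}

\subsection{The Wronskian Matrix}

Fix a basis $y_1,y_2$ of $\cE$ and set
\[
A(x)=\begin{pmatrix}y_1(x)&y_2(x)\\y_1'(x)&y_2'(x)\end{pmatrix},\qquad
K_s=\{v\in\cE:v(s)=v'(s)=0\}.
\]
By uniqueness for \eqref{eq:system}, the map $v\mapsto q[v](s)$ is an isomorphism from $\cE$ to $\ell(s)$. It carries $K_s$ onto $\ell(s)\cap\ell_*^{sand}$. In the basis $y_1,y_2$, the space $K_s$ is the kernel of $A(s)$. Writing $\coker A(s)=\R^2/\ran A(s)$, we therefore have
\begin{equation}\label{eq:dims}
\dim K_s=m(s)=\dim\coker A(s).
\end{equation}
In particular, $A(x)$ is invertible exactly when $x\notin S$.

\subsection{Two Identities}

\begin{lemma}[Integration by parts]\label{lem:green}
If $s\in\R$, $v\in\cE$ and $u\in H^2(-\infty,s)$, then
\[
Q_s(v,u)=v''(s)u'(s)-\big(v'''(s)+2v'(s)\big)u(s).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ode}, the function $v''u'-(v'''+2v')u$ has derivative $v''u''-2v'u'+Vvu$. It tends to $0$ at $-\infty$, by Lemma \ref{lem:standard}a) and because $u$ and $u'$ are bounded.
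\end{proof}

As a model for the second identity, suppose that $y$ solves the second order equation $y''=Vy$ and that $u=cy$ with $c$ compactly supported. Jacobi's identity then reads $\int\big((u')^2+Vu^2\big)=\int(u'-cy')^2$. In the fourth order case, $A$ takes the place of $y$.

\begin{lemma}[Completing the square]\label{lem:square}
Let $u\in C^2(\R)$, and suppose that $(u,u')^T=Ac$ for a compactly supported $c\in C^1(\R,\R^2)$. Then, with $w=c_1y_1''+c_2y_2''$,
\[
Q(u)=\int_\R(u''-w)^2\,dx\ \geq\ 0 .
\]
\end{lemma}
\begin{proof}
Differentiating the relations $u=\sum_jc_jy_j$ and $u'=\sum_jc_jy_j'$ gives
\[
\sum_jc_j'y_j=0,\qquad \sum_jc_j'y_j'=u''-w .
\]
By Lemma \ref{lem:green}, it follows that at each point $x$,
\[
\sum_jc_j'\,Q_x(y_i,y_j)=y_i''\,(u''-w),\qquad i=1,2.
\]
Define $F(x)=\sum_{i,j}c_i(x)c_j(x)Q_x(y_i,y_j)$. Using \eqref{eq:Q} and the symmetry of $Q_x$, we find
\begin{align*}
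F'&=\sum_{i,j}c_ic_j\big(y_i''y_j''-2y_i'y_j'+Vy_iy_j\big)+2\sum_{i,j}c_ic_j'\,Q_x(y_i,y_j)\\
&=w^2-2(u')^2+Vu^2+2w(u''-w)\\
&=(u'')^2-2(u')^2+Vu^2-(u''-w)^2 .
\end{align*}
Since $F$ has compact support, integration over $\R$ gives the result.
\end{proof}

\section{Counting unstable eigenvalues via kernels and cokernels}\label{S:count}

We will construct injective linear maps
\begin{equation}\label{eq:chain}
\bigoplus_{s\in S}K_s\ \longrightarrow\ \cU\ \longrightarrow\ \bigoplus_{s\in S}\coker A(s).
\end{equation}
The first cuts off solutions at conjugate points and projects their sum onto $\cU$. The second records the value and slope of a function at each conjugate point. By \eqref{eq:dims}, the two ends of \eqref{eq:chain} have the same dimension.

\subsection{From Conjugate Points to Eigenfunctions}

\begin{proposition}\label{prop:lower}
The set $S$ is finite, and $\sum_{s\in S}m(s)\le\dim\cU$.
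\end{proposition}
\begin{proof}
Take any conjugate points $s_1<\dots<s_k$ and any $v_j\in K_{s_j}$. Let $z_j$ be equal to $v_j$ on $(-\infty,s_j]$ and to $0$ on $(s_j,\infty)$. Since $v_j(s_j)=v_j'(s_j)=0$, Lemma \ref{lem:standard}a) shows that $z_j\in H^2(\R)$. If $i\le j$, then $z_i(s_j)=z_i'(s_j)=0$, so Lemma \ref{lem:green} gives
\[
Q(z_j,z_i)=Q_{s_j}(v_j,z_i)=0 .
\]
Hence $z=z_1+\dots+z_k$ satisfies $Q(z)=0$.

Let $P$ be the $L^2$-orthogonal projection onto $\cU$, and suppose that $Pz=0$. Then $z\in H^4(\R)\subset C^3(\R)$ by Lemma \ref{lem:standard}c). The jumps of $z''$ and $z'''$ at $s_j$ are $-v_j''(s_j)$ and $-v_j'''(s_j)$, so both of these numbers are zero. Thus $q[v_j](s_j)=0$, and $v_j=0$ for every $j$.

The linear map $(v_1,\dots,v_k)\mapsto Pz$ is therefore injective, and \eqref{eq:dims} yields
\[
k\le m(s_1)+\dots+m(s_k)\le\dim\cU<\infty .
\]
As the points $s_j\in S$ were arbitrary, both assertions follow.
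\end{proof}

\subsection{From Eigenfunctions to Conjugate Points}

\begin{proposition}\label{prop:upper}
We have $\dim\cU\le\sum_{s\in S}m(s)$.
\end{proposition}
\begin{proof}
Map $u\in\cU$ to the classes of the vectors $(u(s),u'(s))^T$ in $\coker A(s)$, $s\in S$. By \eqref{eq:dims}, it suffices to show that this linear map is injective. Let $u$ lie in its kernel. This means that for each $s\in S$ there is a solution $v_s\in\cE$ with
\[
v_s(s)=u(s),\qquad v_s'(s)=u'(s).
\]
Since $S$ is finite, we can choose $h\in C_c^2(\R)$ that coincides with $v_s$ near each $s\in S$. Then $u-h$ and its derivative vanish on $S$. By Lemma \ref{lem:standard}d), there are $g_n\in C_c^\infty(\R\setminus S)$ such that $u_n:=h+g_n\to u$ in $H^2(\R)$.

Fix $n$ and define $c=A^{-1}(u_n,u_n')^T$ on $\R\setminus S$. This function is $C^1$ and vanishes for large $|x|$. Near a point $s\in S$ we have $u_n=v_s$. On a punctured neighborhood of $s$, therefore, $c$ is the constant vector of coordinates of $v_s$ in the basis $y_1,y_2$. Hence $c$ extends to a compactly supported $C^1$ function on $\R$ with $(u_n,u_n')^T=Ac$, and Lemma \ref{lem:square} gives $Q(u_n)\ge0$.

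Letting $n\to\infty$, we obtain $Q(u)\ge0$. By Lemma \ref{lem:standard}b), $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:lower} and \ref{prop:upper} show that $S$ is finite and that \eqref{eq:main} holds. If every conjugate point is simple, the right side of \eqref{eq:main} is the cardinality of $S$.
\end{proof}

\begin{remark}
Regular, degenerate and two-dimensional crossings need not be distinguished, because $c$ is constant near each conjugate point however singular $A^{-1}$ may be there. The proof also needs no information about the dimension of $\ker\cL$ or about the behavior of $\ell(x)$ as $x\to+\infty$.
\end{remark}

\section{Future Directions}\label{S:future}

By Theorem \ref{thm:main}, a pulse has an unstable eigenvalue if and only if $\det A$ has a zero. Each zero $s$ accounts for one unstable eigenvalue, unless $A(s)=0$, in which case it accounts for two. We have not decided whether the second case ever occurs for a pulse of \eqref{eq:SH}. It does not appear in the examples computed in \cite{BJP24}.

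Our argument uses the self-adjointness of $\cL$ and the fact that the sandwich plane encodes the conditions $v=v'=0$, under which a solution can be cut off within $H^2$. It does not replace the crossing forms of \cite{BJP24,CM24} for general Lagrangian paths. It would be interesting to find maps like those in \eqref{eq:chain} for other reference planes, such as the asymptotic stable subspace used in \cite{CM24}.

\appendix
\section{Appendix: Proof of Lemma \ref{lem:standard}}\label{S:appendix}

Besides the spectral theorem and basic properties of Sobolev spaces, we quote two results.
\begin{itemize}
\item \emph{Roughness of exponential dichotomies} \cite[Lecture 4]{Cop78}. Let $B(x)$ be a continuous matrix function that converges, as $x\to-\infty$, to a matrix $B_\infty$ with no eigenvalue on the imaginary axis. Then the solutions of $q'=B(x)q$ that tend to $0$ at $-\infty$ do so exponentially. They form a space whose dimension is the number of eigenvalues of $B_\infty$ with positive real part, counted with algebraic multiplicity.
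\item \emph{Weyl's theorem} \cite[Theorem IV.5.35]{Kat76}. A relatively compact symmetric perturbation does not change the essential spectrum of a self-adjoint operator.
\end{itemize}

\begin{proof}[Proof of a)]
The limit of the matrix in \eqref{eq:system} has characteristic polynomial $(\gamma^2+1)^2+\mu$. This polynomial is even, and it is positive on the imaginary axis. It therefore has two roots in each of the open left and right half planes, and the first quoted result applies.
\end{proof}

\begin{proof}[Proof of b) and c)]
By the Fourier transform, $-(1+\partial_x^2)^2-\mu$ is self-adjoint with domain $H^4(\R)$ and has spectrum $(-\infty,-\mu]$. We obtain $\cL$ by adding multiplication by $1+\mu-V$. This function is bounded and tends to $0$ at $\pm\infty$, so multiplication by it is compact from $H^4(\R)$ to $L^2(\R)$. Thus $\cL$ is self-adjoint, is bounded above by some $C>0$, and has essential spectrum $(-\infty,-\mu]$. Its spectrum in $[-\mu/2,\infty)$ consequently consists of finitely many eigenvalues of finite multiplicity. Together with $Q(u)=-\langle\cL u,u\rangle_{L^2}$, this proves b).

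It also shows that $\cL$ has no spectrum in $(-\delta,0)$ for some $\delta>0$. Let $P$ and $P_0$ be the orthogonal projections onto $\cU$ and $\ker\cL$. The spectral theorem gives
\[
Q(u)\ \ge\ \delta\,\|u-Pu-P_0u\|_{L^2}^2-C\,\|Pu\|_{L^2}^2
\]
for $u\in H^4(\R)$, and by density for all $u\in H^2(\R)$. If $Pu=0$ and $Q(u)=0$, then $u=P_0u$. This proves c).
\end{proof}

\begin{proof}[Proof of d)]
Let $s\in\Sigma$ and $0<\epsilon<1$, and put $\eta(\epsilon)=\|u''\|_{L^2(s-\epsilon,s+\epsilon)}$. Since $u(s)=u'(s)=0$, the Cauchy-Schwarz inequality gives $|u'|\le\epsilon^{1/2}\eta(\epsilon)$ and $|u|\le\epsilon^{3/2}\eta(\epsilon)$ on $(s-\epsilon,s+\epsilon)$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. By the product rule, the $H^2$ norm of $\chi((x-s)/\epsilon)\,u(x)$ is $O(\eta(\epsilon))$, which tends to $0$ with $\epsilon$. Subtracting these functions for all $s\in\Sigma$, we approximate $u$ by functions that vanish near $\Sigma$. It remains to cut off at infinity and mollify.
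\end{proof}

\end{document}
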